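\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Nef adjoint divisors and locally constant fibrations]{Nef adjoint divisors and locally constant fibrations over abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hao, Wang and Zhang, and independently Church, proved that a good minimal model splits off an abelian variety, up to an \'etale cover, when its $K$-trivial fibers dominate one. We extend this to a local constancy theorem for generalized klt pairs with nef adjoint divisor, which also contains Cao's theorem on nef anticanonical bundles. If the base of the MRC fibration has a good minimal model, we obtain a numerical criterion for local constancy that is both necessary and sufficient.
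\end{abstract}

\maketitle

\section{Introduction}

A holomorphic $1$-form $\omega$ on a projective manifold has no zero as soon as $\omega(v)=1$ for some holomorphic vector field $v$. Two groups of theorems produce such vector fields from the canonical divisor, under assumptions of opposite signs. Both extend Kawamata's theorem that the Albanese morphism of a $K$-trivial variety is an \'etale fiber bundle \cite{Kaw} (see \cite{Amb,Xu} for klt pairs).

In the first group $K_X$ is semi-ample. Hao, Wang and Zhang \cite[Theorem 1.1]{HWZ} take such an $X$, with $\Q$-factorial canonical singularities, and a fibration whose general fibers are $K$-trivial and dominate an abelian variety $B$. They prove that a finite \'etale cover of $X$ has a direct factor isogenous to $B$. Church \cite{Chu} obtained similar results independently, and Pietig \cite{Pie} has given a K\"ahler version. Together with the theorem of Popa and Schnell \cite{PS}, this classifies the smooth good minimal models carrying a $1$-form without zeros. In the second group $-K_X$ is nef. Cao \cite{Cao} proved that the Albanese morphism is then locally constant; see \cite{Wan,MW} for klt pairs and \cite{LX} for the relation with automorphism groups.

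We prove a theorem that contains these projective splitting and local constancy results. It requires no sign on $K_X$ and no semi-ampleness, and its numerical hypothesis is also necessary.

We use the following conventions. Varieties are normal and projective over $\C$. A \emph{generalized pair} $(X,\Delta+M)$ consists of an effective $\Q$-divisor $\Delta$ on $X$ and a nef $\Q$-Cartier $\Q$-divisor $M$ on a birational model of $X$, such that the \emph{adjoint divisor}
$$\alpha=K_X+\Delta+M_X$$
is $\Q$-Cartier \cite{BZ}. Here $M_X$ is the trace of $M$ on $X$. We abbreviate ``generalized klt'' to \emph{g-klt}. The basic example is a klt pair $(X,\Delta)$ with a nef $\Q$-divisor $M$ on $X$. We write $\nu(\cdot)$ for the numerical dimension of a nef divisor. A fibration $(X,\Delta)\to B$ is \emph{locally constant} if its pullback to the universal cover $V$ of $B$ is a product $(Z,\Delta_Z)\times V$ on which $\pi_1(B)$ acts diagonally. Some statements use the condition
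\begin{itemize}
\item[(GM)] the base of the MRC fibration of $X$ has a good minimal model.
\end{itemize}

\begin{thm}\label{thm:structure}
Let $(X,\Delta+M)$ be a g-klt pair with nef adjoint divisor $\alpha$, and let $h\colon X\to B$ be a morphism to an abelian variety. Suppose that one of the following holds:
\begin{itemize}
\item[(a)] a very general point of $X$ lies on a subvariety $F$ such that $\alpha|_F\equiv0$ and $h(F)$ is contained in no translate of a proper abelian subvariety of $B$;
\item[(b)] $h$ is surjective, $\nu(\alpha)=\nu(\alpha|_Z)$ for a general fiber $Z$ of $h$, and $X$ satisfies \textup{(GM)}.
\end{itemize}
Let $X\to B'\to B$ be the Stein factorization of $h$. Then
\begin{itemize}
\item[(1)] $B'$ is an abelian variety and $B'\to B$ is an isogeny;
\item[(2)] a connected commutative algebraic subgroup of $\Aut(X,\Delta)$ acts transitively on $B'$, and $(X,\Delta)\to B'$ is locally constant;
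\item[(3)] if $K_X+\Delta$ is $\Q$-Cartier and pseudo-effective, then $(X,\Delta)\to B'$ becomes a product after base change by an isogeny.
\end{itemize}
Conversely, if $(X,\Delta)$ is klt and $h\colon(X,\Delta)\to B$ is a locally constant fibration, then there is a nef $\Q$-divisor $M$ on $X$ such that $\alpha$ is nef and $\nu(\alpha)=\nu(\alpha|_Z)=\dim Z$.
\end{thm}

Case (a) is unconditional. For $\Delta=M=0$ it gives \cite[Theorem 1.1]{HWZ}, with $K_X$ only nef and $X$ only klt. For $M=-(K_X+\Delta)$ and $F=X$ it gives the theorem of Cao and its klt version.

Condition (GM) involves neither $\Delta$ nor $M$. It holds if the MRC base has dimension at most $3$, is of general type \cite{BCHM}, or has maximal Albanese dimension \cite{Fuj}. In particular it holds when the general fiber of $h$ is rationally connected. We have not been able to remove it. It would always hold by the results announced in \cite{OAIa,OAIb}, which we do not use. When $K_X+\Delta$ is pseudo-effective and $M$ lives on $X$, Theorem \ref{thm:structure} could also be approached by combining \cite{Chu} with the generalized abundance theorem announced in \cite{OAIc}. In general this route is closed, because abundance is false for $\alpha$ on uniruled varieties, as the first example below shows.

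In terms of $1$-forms we get the following equivalence, in which $X$ need not be minimal.

\begin{thm}\label{thm:forms}
Let $X$ be a smooth variety satisfying \textup{(GM)}, and let $g\geq1$. The following are equivalent.
\begin{itemize}
\item[(i)] There are a nef $\Q$-divisor $M$ on $X$ and holomorphic $1$-forms $\omega_1,\dots,\omega_g$ such that $\alpha=K_X+M$ is nef and
$$c_1(\alpha)^{\nu(\alpha)}\wedge\omega_1\wedge\bar\omega_1\wedge\dots\wedge\omega_g\wedge\bar\omega_g\neq0\quad\text{in }H^*(X,\C).$$
\item[(ii)] $X$ is a locally constant fibration over an abelian variety of dimension at least $g$.
\end{itemize}
Any forms as in \textup{(i)} are linearly independent at every point of $X$.
\end{thm}

On a smooth good minimal model, pointwise independent forms satisfy (i) with $M=0$ by \cite{PS}. Together with Theorem \ref{thm:structure}(3), this recovers \cite[Theorem 1.2]{HWZ}. If $\alpha$ is merely pseudo-effective, the group still acts once part of the negative part $N_\sigma(\alpha)$ of \cite{Nak} has been contracted.

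\begin{thm}\label{thm:birational}
Let $(X,\Delta+M)$ be a $\Q$-factorial g-klt pair with pseudo-effective adjoint divisor $\alpha$, and assume \textup{(GM)}. Let $a\colon X\to\Alb(X)$ be the Albanese morphism. There is an abelian subvariety $A\subset\Alb(X)$ with the following properties.
\begin{itemize}
\item[(1)] For a nef $\R$-divisor $D$ on $\Alb(X)$, the divisor $\alpha-\varepsilon a^*D$ is pseudo-effective for some $\varepsilon>0$ if and only if $D|_A\equiv0$.
\item[(2)] There are a birational contraction $X\dashrightarrow X_1$, contracting only components of $N_\sigma(\alpha)$, and a connected commutative algebraic subgroup of $\Aut(X_1,\Delta_1)$ whose image in $\Alb(X)$ is $A$. Here $\Delta_1$ is the transform of $\Delta$.
\end{itemize}
\end{thm}

Two standard examples show the limits of Theorem \ref{thm:structure}. Let $E$ be an elliptic curve.

First let $X=\mathbb{P}(\cO_E\oplus P)$ with $P\in\Pic^0(E)$ not torsion, and let $M=-2K_X$. Then $\alpha=-K_X$ is nef and (b) holds. The only $\alpha$-trivial curves are the two obvious sections, so (a) fails and $\alpha$ is not numerically semi-ample. No isogeny turns $X$ into a product, so (3) needs its extra assumption.

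Next blow up $E\times\mathbb{P}^1$ at a point of $E\times\{0\}$, and let $\Delta$ be the strict transform of $E\times\{0,\infty\}$. The pair is log canonical and $K_X+\Delta\sim0$, but $X\to E$ has a reducible fiber. Thus klt cannot be weakened to log canonical. Much stronger counterexamples are given in \cite{BFPT}.

\medskip

\textbf{The idea of the proof of Theorem \ref{thm:structure}.} As in \cite{Cao}, the goal is a relative polarization with flat direct images. We look for a relatively big pseudo-effective divisor $L$ such that $\alpha+L$ dominates no more classes from $\Alb(X)$ than $\alpha$ does. Generic vanishing turns such an $L$ into a group action. The action in turn gives a \emph{linear} description of these classes, and so produces an $L$ for every divisor larger than $\alpha$. We may therefore shrink $\Delta+M$ to the pseudo-effective threshold, descend along a Mori fiber space, and repeat. The process stops at the MRC base. No fibration attached to $\alpha$ itself is needed.

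\section{Locally constant fibrations}

\subsection{Generalized pairs}

We recall the facts that we need. In (P1)--(P4), $(X,\Delta+M)$ is g-klt with adjoint divisor $\alpha$.

\begin{itemize}
\item[(P1)] For an ample $\Q$-divisor $H$ we have $\alpha+H\sim_\Q K_X+\Gamma$ with $(X,\Gamma)$ klt. Hence $X$ has rational singularities and a small $\Q$-factorialization, and Kawamata--Viehweg vanishing applies to Cartier divisors $N$ with $N-\alpha$ ample. By the cone theorem, $\alpha$ is nef if it is nef over an abelian variety.

\item[(P2)] Let $X$ be $\Q$-factorial. The pair stays g-klt if $\Delta$ or $M$ is scaled down, or if a small multiple of a nef divisor on some model is added to $M$. Given a bound on the degree, there is $s_0>0$ such that $(X,\Delta+sT+M)$ is g-klt for $0\le s\le s_0$ and all effective $\Q$-divisors $T$ within that bound. Indeed, their pullbacks to a fixed log resolution have bounded multiplicities.

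\item[(P3)] (\cite[Lemma 4.4]{BZ}) Let $X$ be $\Q$-factorial, and run the $\alpha$-MMP over a base $U$ with ample scaling. If $\alpha$ is not pseudo-effective over $U$, it ends with a Mori fiber space. If $\alpha$ is pseudo-effective over $U$ and $\alpha+c(\Delta+M_X)$ is big over $U$ for some $c\geq0$, it ends with a model on which $\alpha$ is semi-ample over $U$. If $M=mN$ with $N$ nef and Cartier on $X$ and $m>2\dim X$, every contracted ray is $N$-trivial.

\item[(P4)] (\cite[Theorem 1.4]{Fil}) If $\psi\colon X\to T$ is a fibration and $\alpha\sim_\Q\psi^*\alpha_T$, then $\alpha_T$ is $\Q$-linearly equivalent to the adjoint divisor of a g-klt pair on $T$.

\item[(P5)] (\cite[Theorems 1.5 and 1.6]{BZ}) Fix the dimension, and a DCC set containing the coefficients of the boundaries and of the nef Cartier parts. Then generalized log canonical thresholds satisfy the ACC. For generalized log canonical pairs with numerically trivial adjoint divisor, the coefficients of the boundary and of the numerically nontrivial nef parts lie in a finite set.

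\item[(P6)] (\cite{KL}, and the negativity lemma) Let $R$ be a divisor on a smooth variety that is exceptional for a birational morphism. If $R$ is pseudo-effective, then it is effective, and it is the only effective divisor in its numerical class.
\end{itemize}

\subsection{Divisors and the Albanese variety}

All varieties $X$ below have rational singularities. So the Albanese map is a morphism $a\colon X\to\cA=\Alb(X)$, the same $\cA$ serves for all birational models, and $\Pic^0(X)=\widehat\cA$. We identify nef $\R$-classes on $\cA$ with their semi-positive Hermitian forms on $\Lie\cA$.

For pseudo-effective classes, write $N'\preceq N$ if $cN-N'$ is pseudo-effective for some $c>0$. Put
$$\cN(N)=\{D\in N^1(\cA)_\R \text{ nef}\mid a^*D\preceq N\}.$$
For an abelian subvariety $A\subset\cA$, let $A^\perp$ be the set of nef classes restricting to zero on $A$, and let $\Theta_A$ be the pullback of an ample divisor on $\cA/A$. Then $A^\perp\subset\cN(N)$ if and only if $a^*\Theta_A\preceq N$. Also $A^\perp\subset A'^\perp$ if and only if $A'\subset A$.

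\begin{defn}
Let $N$ be a pseudo-effective $\Q$-divisor on a $\Q$-factorial variety. An \emph{$A$-polarization} of $N$ is a pseudo-effective $\Q$-divisor $L$, big over $\cA$, with $\cN(N+L)=A^\perp$. We call $N$ \emph{polarizable} if, for some $A$, we have $\cN(N)=A^\perp$ and $N$ has an $A$-polarization.
\end{defn}

\begin{lem}\label{lem:bir}
Let $\pi\colon X\dashrightarrow Y$ be a birational contraction of $\Q$-factorial varieties, and let $N$ be a pseudo-effective $\Q$-divisor on $X$.
\begin{itemize}
\item[(i)] $\cN(N)\subset\cN(\pi_*N)$, with equality if $\pi^*\pi_*N\preceq N$.
\item[(ii)] If $\pi_*N$ has an $A$-polarization, so has $N$.
\item[(iii)] If $P\preceq N$ for every prime divisor $P$ contracted by $\pi$, then $N$ is polarizable if and only if $\pi_*N$ is.
\end{itemize}
\end{lem}

\begin{proof}
The maps $\pi_*$ and $\pi^*$ preserve pseudo-effectivity and bigness, and they fix classes from $\cA$. This gives (i). If $L$ is an $A$-polarization of $\pi_*N$, then $\pi^*L+a^*\Theta_A$ is one of $N$, by (i). In (iii), note that $\pi^*\pi_*N'-N'$ is supported on the contracted divisors for every $N'$. So equality holds in (i) for $N$, and for $N+L$ whenever $L$ is pseudo-effective.
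\end{proof}

Let $p\colon W\to X$ be a log resolution of a $\Q$-factorial g-klt pair with $\alpha$ pseudo-effective. Give the exceptional divisors a coefficient slightly less than $1$. We get a g-klt pair on $W$ with adjoint divisor $p^*\alpha+E$, where $E\geq0$ is exceptional and contains every exceptional divisor. By (iii), \emph{passing to a resolution} in this way does not affect polarizability.

The next lemma says that the boundary adds nothing to $\cN$.

\begin{lem}\label{lem:boundary}
Let $(X,\Delta+M)$ be a $\Q$-factorial g-klt pair. If $\alpha$ and $N$ are pseudo-effective, then
$$\cN(\alpha+N+\Delta+M_X)=\cN(\alpha+N).$$
\end{lem}

\begin{proof}
The inclusion $\supset$ is clear. Let $D$ be nef and let $T=\alpha+N+\Delta+M_X-a^*D$ be pseudo-effective. Choose effective $\Q$-divisors $T_j$ such that the classes $T_j-T$ are ample and tend to $0$. By (P2) there is a rational $s>0$, independent of $j$, such that
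\begin{align*}
\alpha_j&=K_X+(1-s)(\Delta+M_X)+sT_j\\
&\equiv\alpha+s(\alpha+N-a^*D)+s(T_j-T)
\end{align*}
is the adjoint divisor of a g-klt pair. Note that $\alpha_j+sa^*D$ is pseudo-effective.

If $\alpha_j$ were not pseudo-effective, its MMP would end with a Mori fiber space. The general fibers are rationally connected, so $a$ contracts them. The transform of $\alpha_j+sa^*D$ would then be negative on these fibers, which is absurd. Letting $j\to\infty$, we find that $(1+s)\alpha+sN-sa^*D$ is pseudo-effective.
\end{proof}

\subsection{Anti-affine groups of automorphisms}

We refer to \cite{Bri} for algebraic groups. A group $G$ is \emph{anti-affine} if $\cO(G)=\C$; it is then connected and commutative. A connected group $H$ is generated by its largest connected affine subgroup $H_{\rm aff}$ and its largest anti-affine subgroup $H_{\rm ant}$. So $H$ and $H_{\rm ant}$ have the same image in any abelian variety. Stabilizers of points under faithful actions are affine. By Blanchard's lemma, actions of connected groups descend along fibrations.

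We also use that a coherent sheaf on an abelian variety is \emph{homogeneous}, that is, isomorphic to all its translates, if and only if it is an iterated extension of line bundles in $\Pic^0$ \cite{Muk}.

Let $G\subset\Aut^0(X)$ be anti-affine. It acts on $\cA$ through translations by an abelian subvariety $A_G$. For a line bundle $N$ on $X$ we have the homomorphism
$$\phi_N\colon G\to\widehat\cA,\qquad g\mapsto g^*N\otimes N^{-1}.$$
By Borel's theorem $G_{\rm aff}$ fixes a point of $X$. The $G$-orbit $O$ of this point is an abelian variety isogenous to $G/G_{\rm aff}$. The composition of $\phi_N$ with $\widehat\cA\to\widehat O$ is the usual homomorphism attached to $N|_O$. It is onto for ample $N$, so $O\to A_G$ is an isogeny.

We can therefore regard $N\mapsto\phi_N$ as a linear map
$$N^1(X)_\R\to\Hom(A_G,\widehat\cA)\otimes\R,$$
defined over $\Q$. It sends $a^*D$ to the restriction of $\phi_D\colon\cA\to\widehat\cA$. We call $N$ \emph{invariant} if $\phi_N=0$. For a line bundle this means that $g^*N\cong N$ for all $g\in G$.

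\begin{lem}\label{lem:linear}
Write $A=A_G$, and let $N\in N^1(X)_\R$ be pseudo-effective.
\begin{itemize}
\item[(i)] There is a nef class $D$ on $\cA$ such that $N-a^*D$ is invariant and pseudo-effective. If $N$ is rational and big, $D$ can be taken rational.
\item[(ii)] If $N$ is rational and $A'\subset A$ is the identity component of $\ker\phi_N$, then $\cN(N+a^*\Theta_A)=A'^\perp$.
\end{itemize}
\end{lem}

\begin{proof}
(i) For any rational class $N$, let $r(N)\in N^1(A)_\Q$ be the class whose pullback to $O$ is $N|_O$. The component $A\to\widehat A$ of $\phi_N$ is the symmetric homomorphism $\phi_{r(N)}$. By Poincar\'e reducibility, $\phi_N$ extends to a symmetric element of $\Hom(\cA,\widehat\cA)\otimes\Q$. So there is a $\Q$-divisor $D_0$ on $\cA$ with $N-a^*D_0$ invariant.

We first show that $r(N)=D_0|_A$ is nef if $N$ is effective. After taking a multiple, $\mathcal F=a_*\cO_X(N-a^*D_0)$ is a torsion-free sheaf on $a(X)$ that is isomorphic to its translates by $A$. A nonzero section of $\mathcal F(D_0)$ stays nonzero on the coset $y+A$ through a general point $y\in a(X)$. On this coset $\mathcal F$ is homogeneous. Hence $D_0|_A$ is numerically equivalent to an effective divisor, and it is nef.

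Now let $N$ be rational and big. Since $r$ preserves ampleness, $r(N)$ is ample. Let $C$ be the $D_0$-orthogonal complement of $A$, and let $q\colon\cA\to\cA/C$ be the quotient map. Let $D$ be the pullback of the ample class on $\cA/C$ for which $D|_A=r(N)$. The forms $D$ and $D_0$ agree on $\Lie A\times\Lie\cA$, so $N-a^*D$ is invariant. For divisible $k$, the sheaf $(qa)_*\cO_X(k(N-a^*D))$ is nonzero and homogeneous. It has a section after a twist by $\Pic^0$, so $N-a^*D$ is pseudo-effective.

In general, write $N$ as a limit of rational big classes $N_j$, with corresponding classes $D_j$. For $H$ ample and $n=\dim X$ we have $a^*D_j\cdot H^{n-1}\le N_j\cdot H^{n-1}$. The function $D\mapsto a^*D\cdot H^{n-1}$ is positive on nonzero nef classes, because $a^*$ is injective on $1$-forms. So a subsequence of the $D_j$ converges, and its limit works.

(ii) With $D$ as in (i), the class $D+\Theta_A$ lies in $\cN(N+a^*\Theta_A)$, and its kernel is $\Lie A'$. This gives the inclusion $\supset$. Conversely, suppose that $D'$ is nef and $N+a^*\Theta_A-a^*D'$ is pseudo-effective. By (i) there is a nef $D''$ with $\phi_{D'+D''}|_A=\phi_N$. This vanishes on $A'$, so $D'\in A'^\perp$.
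\end{proof}

\begin{lem}\label{lem:constant}
Let $(X,\Delta+M)$ be g-klt and let $h\colon X\to B$ be a morphism to an abelian variety. If an anti-affine group $G\subset\Aut^0(X,\Delta)$ acts transitively on $B$, then \textup{(1)--(3)} of Theorem \ref{thm:structure} hold.
\end{lem}

\begin{proof}
The group $G$ acts on $B'$. Every orbit maps onto $B$ and is therefore open. Thus $B'$ is a quotient of $G$, which gives (1).

Let $Z$ be the fiber over $0\in B'$. Choose a linear lift $V=\Lie B'\to\Lie G$. Then $(z,v)\mapsto(\exp(v)z,v)$ is an isomorphism $Z\times V\to X\times_{B'}V$. It respects the boundary, and $\pi_1(B')$ acts diagonally because $G$ is commutative. This gives (2).

In (3) the pair $(X,\Delta)$ is klt with $K_X+\Delta$ pseudo-effective. By \cite[Proposition 10.1]{PZ}, only finitely many of its automorphisms preserve a given ample line bundle. As $G_{\rm aff}$ preserves every line bundle, $G$ is an abelian variety. Choose an abelian subvariety $B''\subset G$ mapping isogenously to $B'$. The action gives $Z\times B''\cong X\times_{B'}B''$, compatibly with the boundary.
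\end{proof}

\subsection{Homogeneous direct images}

The following lemma is in the spirit of the continuity of cohomological rank functions \cite{JP}. We give a direct proof.

\begin{lem}\label{lem:moving}
Let $h\colon X\to B$ be a morphism to an abelian variety and let $N$ be a line bundle. If $H^0(X,N\otimes h^*P)\neq0$ for infinitely many $P\in\widehat B$, then $N-h^*D$ is pseudo-effective for some nonzero nef class $D$ on $B$.
\end{lem}

\begin{proof}
The set of such $P$ is closed, so it contains a curve. A sum of copies of this curve is a translate of a nonzero abelian subvariety. Multiply sections, twist $N$ by $\Pic^0$, and replace $B$ by the dual of this subvariety. We may then assume that $B\neq0$ and that sections exist for all $P\in\widehat B$.

Let $\mathcal P$ be the pullback of the Poincar\'e bundle to $X\times\widehat B$. The direct image of $N\otimes\mathcal P$ on $\widehat B$ is nonzero. So $(N\boxtimes\widehat\Theta)\otimes\mathcal P$ has a nonzero section for some ample $\widehat\Theta$ on $\widehat B$.

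Fix an ample $\Theta$ on $B$. Let $p\colon X_l\to X$ and $h_l\colon X_l\to B$ be the base change by multiplication by $l$, so that $hp=l\,h_l$. Pull the section back along
$$X_l\to X\times\widehat B,\qquad x\mapsto\bigl(p(x),\,P_0-\phi_\Theta(h_l(x))\bigr).$$
For general $P_0$ it is nonzero on every component. Hence
$$p^*N+h_l^*(\phi_\Theta^*\widehat\Theta-2l\Theta)$$
is pseudo-effective. For large $l$ the class $l\Theta-\phi_\Theta^*\widehat\Theta$ is ample. Then $p^*N-l\,h_l^*\Theta\equiv p^*(N-\frac1lh^*\Theta)$ is pseudo-effective.
\end{proof}

\begin{prop}\label{prop:ample}
Let $(X,\Delta+M)$ be g-klt and let $h\colon X\to B$ be a morphism to an abelian variety. Suppose that $\alpha$ is nef and $h$-ample, and that $h^*D\preceq\alpha$ for no nonzero nef class $D$ on $B$. Then there is an anti-affine group $G\subset\Aut^0(X)$ that acts transitively on $B$ and for which $\alpha$ is invariant.
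\end{prop}

\begin{proof}
Let $k\geq2$ with $k\alpha$ Cartier, and put $\mathcal F_k=h_*\cO_X(k\alpha)$. Let $\mu\colon B_1\to B$ be an isogeny and $\Theta$ an ample line bundle on $B_1$. The pullback of $(k-1)\alpha+\Theta$ to $X\times_BB_1$ is ample. By (P1),
$$H^i(B_1,\mu^*\mathcal F_k\otimes\Theta)=0\qquad(i>0).$$
By Hacon's criterion \cite{Hac}, these vanishings imply that $\mathcal F_k$ is a GV-sheaf. This means that the Fourier--Mukai transform of its derived dual is a sheaf, up to shift. Up to sign, the support of that sheaf is $\{P\in\widehat B\mid H^0(\mathcal F_k\otimes P)\neq0\}$, which is finite by Lemma \ref{lem:moving}. Sheaves of finite length correspond to homogeneous bundles \cite{Muk}. So $\mathcal F_k$ is homogeneous, and in particular $h$ is surjective.

We conclude as in \cite{Cao}. Homogeneous bundles carry canonical flat connections, compatible with tensor products and with all sheaf homomorphisms \cite[Section 3]{Sim}. So the graded algebra $\bigoplus_{j\ge0}h_*\cO_X(jk\alpha)$ has flat pieces in positive degrees, and their multiplication maps are parallel. Its relative Proj is $X$. Hence $(X,k\alpha)$ becomes a product over the universal cover $V$ of $B$, with diagonal action of $\pi_1(B)$. The translations of $V$ descend to automorphisms of $X$ preserving $k\alpha$. Thus the connected stabilizer of $k\alpha$ in $\Aut^0(X)$ is transitive on $B$. Let $G$ be its anti-affine part.
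\end{proof}

\subsection{From polarizations to group actions}

\begin{thm}\label{thm:action}
Let $(X,\Delta+M)$ be a $\Q$-factorial g-klt pair. Suppose that $\alpha$ is pseudo-effective and has an $A$-polarization. Then there is a birational contraction to a $\Q$-factorial klt pair $(X_1,\Delta_1)$, contracting only components of $N_\sigma(\alpha)$, and an anti-affine group $G\subset\Aut^0(X_1,\Delta_1)$ with $A_G=A$.
\end{thm}

\begin{proof}
\textbf{Step 1.} \emph{The $A$-polarization can be taken to be the trace of a nef divisor on a birational model.}

Let $L$ be an $A$-polarization and let $\Theta$ be ample on $\cA$. For rational $0<\eta\le1$ the divisor $L+\eta a^*\Theta$ is big. Choose an effective $T_\eta$ in its $\Q$-linear class. By (P2), a single $\delta>0$ makes all the pairs $(X,\Delta+\delta T_\eta+M)$ g-klt. Over $\cA$ their adjoint divisors are equivalent to $\alpha+\delta L$, which is big over $\cA$. So one MMP over $\cA$ gives a common minimal model $X'$.

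Let $N'$ be the transform of $\alpha+\delta L$ on $X'$. By (P1), $N'+\delta\eta a^*\Theta$ is nef for all $\eta$, so $N'$ is nef. Its trace on $X$ is big over $\cA$ and is at most $\alpha+\delta L$. From now on $L$ denotes the nef divisor $N'+a^*\Theta_A$. Its trace $L_X$ is an $A$-polarization of $\alpha$.

\smallskip
\textbf{Step 2.} \emph{Construction of the models.}

Choose a quotient $\cA\to B$ such that $A\to B$ is an isogeny, and let $h\colon X\to B$ be the induced map. For small rational $\varepsilon,\delta>0$,
$$N(\varepsilon,\delta)=K_X+\Delta+(1+\varepsilon)M_X+\delta L_X$$
is the adjoint divisor of a g-klt pair. By Lemma \ref{lem:boundary}, $\cN(N(\varepsilon,\delta))=A^\perp$. This divisor is big over $\cA$ and dominates $a^*\Theta_A$, so it is big over $B$.

Fix one such divisor $N_0$ and write $N_0\sim_{\Q,B}H+E$, with $H$ ample and $E$ effective. Then
$$(1+c)N(\varepsilon,\delta)\sim_{\R,B}N_0+cE+cH+(1+c)\bigl(N(\varepsilon,\delta)-N_0\bigr).$$
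Take $c$ small, and let $(\varepsilon,\delta)$ range over a small triangle around the parameter of $N_0$. By (P1), the right side is equivalent to $K_X$ plus a klt boundary that contains a fixed general ample divisor and depends affinely on $(\varepsilon,\delta)$. These pairs have finitely many minimal models over $B$ \cite[Corollary 1.1.5]{BCHM}. So one birational contraction $X\dashrightarrow X_1$ is a minimal model over $B$ for all parameters in a nonempty open set.

Fix a rational parameter in this set. Let $N$ be the corresponding divisor and $N_1$ its transform. By (P1), $N_1$ is nef. A contracted prime divisor $P$ therefore has $\sigma_P(N)>0$. The function $\sigma_P$ is subadditive and vanishes on traces of nef divisors, so $\sigma_P(\alpha)>0$.

Let $\rho\colon X_1\to X_2$ be the birational morphism to the ample model over $B$, and write $N_1=\rho^*N_2$. Let $C$ be a curve contracted by $\rho$. The affine function $N_1(\varepsilon,\delta)\cdot C$ is nonnegative on an open set and vanishes at a point of it. So it is identically zero. Hence $M_{X_1}\cdot C=L_{X_1}\cdot C=0$, and $(K_{X_1}+\Delta_1)\cdot C=0$. The pair $(X_1,\Delta_1)$ is klt by (P2), and the base point free theorem gives
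\begin{equation}\label{eq:crepant}
K_{X_1}+\Delta_1=\rho^*(K_{X_2}+\Delta_2),\qquad\Delta_2=\rho_*\Delta_1.
\end{equation}

By Lemma \ref{lem:bir}(i) we have $\cN(N_2)=A^\perp$. So Proposition \ref{prop:ample} applies to $X_2$ and $N_2$. It gives an anti-affine $G\subset\Aut^0(X_2)$, transitive on $B$, with $N_2$ invariant. Lemma \ref{lem:linear}(ii) gives $A^\perp\subset A_G^\perp$, that is, $A_G\subset A$. Since $A_G$ maps onto $B$, we get $A_G=A$.

\smallskip
\textbf{Step 3.} \emph{The group $G$ preserves $\Delta_2$.}

Let $X_3\to X_2$ be a small $\Q$-factorialization, with boundary $\Delta_3$ and adjoint divisor $N_3$. The two varieties have the same vector fields, so $\Aut^0(X_3)=\Aut^0(X_2)$ by Blanchard's lemma. Let $P$ be a component of $\Delta_3$. Then $P+a^*\Theta_A\preceq N_3+\Delta_3$, so Lemma \ref{lem:boundary} gives $\cN(P+a^*\Theta_A)=A^\perp$. By Lemma \ref{lem:linear}(ii), $\phi_P=0$. Therefore $G$ acts on the projective space $|kP|$, for $kP$ Cartier. An anti-affine group acts trivially on a projective space, so $G$ preserves $P$.

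\smallskip
\textbf{Step 4.} \emph{The action lifts to $X_1$.}

Take a $G$-equivariant log resolution of the klt pair $(X_2,\Delta_2)$. As in \cite[Proposition 2.36]{KM}, blow up intersections of boundary components until every divisor of discrepancy at most $0$ appears. The centers are $G$-stable, so $G$ acts on the resulting variety $W$. By \eqref{eq:crepant}, every prime divisor of $X_1$ appears on $W$. Thus the vector fields in $\Lie G$ are regular in codimension one on $X_1$, and hence regular. It follows that $G$ lies in the subgroup $\Aut^0(X_1)\subset\Aut^0(X_2)$. Being connected, $G$ preserves each $\rho$-exceptional divisor. With Step 3, this shows that it preserves $\Delta_1$.
\end{proof}

\begin{cor}\label{cor:nef}
Let $(X,\Delta+M)$ be g-klt with $\alpha$ nef. If $\alpha$ has an $A$-polarization on a small $\Q$-factorialization, there is an anti-affine group $G\subset\Aut^0(X,\Delta)$ with $A_G=A$.
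\end{cor}

\begin{proof}
Here $N_\sigma(\alpha)=0$, so $X$ and $X_1$ are isomorphic in codimension one. They have the same vector fields tangent to the boundary. Hence the image of $\Aut^0(X,\Delta)$ in $\cA$ contains $A$. Take the anti-affine part of the identity component of the preimage of $A$.
\end{proof}

The next corollary is what allows us to shrink the boundary.

\begin{cor}\label{cor:transfer}
Let $\alpha$ be the adjoint divisor of a $\Q$-factorial g-klt pair. If $\alpha$ is pseudo-effective and polarizable, then so is every $\Q$-divisor $N\succeq\alpha$.
\end{cor}

\begin{proof}
Write $\cN(\alpha)=A^\perp$ and take $X_1$ and $G$ from Theorem \ref{thm:action}. Every contracted divisor $P$ satisfies $P\preceq\alpha\preceq N$. By Lemma \ref{lem:bir}(iii), it is enough to treat the transform $N_1$ of $N$.

Lemma \ref{lem:linear}(i), applied to an ample divisor on $X_1$, gives an invariant pseudo-effective $\Q$-divisor $L$ that is ample over $\cA$. We have $\phi_{N_1+L}=\phi_{N_1}$ and $a^*\Theta_A\preceq N_1$. Let $A'$ be the identity component of $\ker\phi_{N_1}$. Lemma \ref{lem:linear}(ii) gives $\cN(N_1)=\cN(N_1+L)=A'^\perp$.
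\end{proof}

\subsection{Two special fibrations}

For a subvariety $F\subset X$, let $A_F\subset\cA$ be the abelian subvariety generated by $a(F)-a(F)$. For the general fibers of a fibration it does not depend on $F$, by rigidity. The action in the next proof is the one constructed by Church \cite[Section 2]{Chu}.

\begin{lem}\label{lem:cy}
Let $(X,\Delta)$ be a $\Q$-factorial klt pair and $N$ a pseudo-effective $\Q$-divisor. Let $f\colon X\dashrightarrow S$ be an almost holomorphic fibration. Suppose that $K_X+\Delta$ and $N$ are numerically trivial on a very general fiber $F$. Then $N$ has an $A$-polarization for every abelian subvariety $A\subset A_F$.
\end{lem}

\begin{proof}
For a klt pair with numerically trivial log canonical divisor, $\Aut^0$ is an abelian variety acting transitively on the Albanese variety \cite[Theorem 4.5]{Xu}. Apply this to the geometric generic fiber of $f$. With $K=\C(S)$, we find that $\mathcal G=\Aut^0(X_K,\Delta_K)$ is an abelian variety over $K$ whose image in $\cA_K$ is $(A_F)_K$.

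By Poincar\'e reducibility over $K$, there is a homomorphism $A_K\to\mathcal G$ whose composition with $\mathcal G\to\cA_K$ is multiplication by some $l>0$. So $A$ acts on $X_U=f^{-1}(U)$ over a dense open set $U\subset S$, with $a(t\cdot x)=a(x)+lt$.

Choose $q\colon\cA\to B$ with $q|_A$ an isogeny. Let $Z$ be the fiber of $qa\colon X_U\to B$ over $0$, and let $\Lambda=\ker(lq|_A)$. Then $X_U=(A\times Z)/\Lambda$. The fibers of the projection $X_U\to Z/\Lambda$ are the $A$-orbits, and these are finite over $\cA$. Pull back an ample divisor from a projective compactification of $Z/\Lambda$, and let $L'$ be its trace on $X$. Then $L=L'+a^*\Theta_A$ is pseudo-effective and big over $\cA$, and $N+L$ is numerically trivial on a very general orbit.

If $N+L-a^*D$ is pseudo-effective with $D$ nef, restriction to a very general orbit gives $D|_A\equiv0$. Hence $\cN(N+L)=A^\perp$.
\end{proof}

\begin{lem}\label{lem:mori}
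Let $(Y,\Delta+M)$ be a $\Q$-factorial g-klt pair, and let $\psi\colon Y\to T$ be a $K_Y$-Mori fiber space with $\alpha_Y\sim_\Q\psi^*\alpha_T$. Then $\cN(\alpha_Y)=\cN(\alpha_T)$ if $\alpha_T$ is pseudo-effective. If moreover $\alpha_T$ has an $A$-polarization, so has $\alpha_Y$.
\end{lem}

\begin{proof}
The variety $T$ is $\Q$-factorial. The general fiber is rationally connected, so $\Alb(Y)=\Alb(T)$. A class on $T$ is pseudo-effective if and only if its pullback is, which gives the first claim.

Let $L_T$ be an $A$-polarization of $\alpha_T$. The divisor $\Delta+M_Y\equiv_T-K_Y$ is $\psi$-ample. So for large $m$ the pseudo-effective divisor $L=m\psi^*L_T+\Delta+M_Y$ is big over $\cA$. By Lemma \ref{lem:boundary},
\[\cN(\alpha_Y+L)=\cN(\alpha_Y+m\psi^*L_T)=\cN(\alpha_T+mL_T)=A^\perp.\qedhere\]
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
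By Corollary \ref{cor:nef} and Lemma \ref{lem:constant}, conclusions (1)--(3) follow once we find, on a small $\Q$-factorialization, an $A$-polarization of $\alpha$ with $A\to B$ surjective. Step 1 does this in case (a), and Steps 2--4 do it in case (b). In these steps $X$ is $\Q$-factorial. Step 5 proves the converse.

\medskip
\textbf{Step 1.} \emph{Case \textup{(a)}.}

The nef reduction of $\alpha$ is an almost holomorphic fibration with $\alpha$-trivial general fibers, and it contracts every $\alpha$-trivial curve through a very general point \cite{BCE}. Under (a), its general fiber $F$ therefore has $A_F\to B$ surjective. So it suffices to prove the following claim.

\smallskip
\textit{Claim.} Let $\alpha$ be the nef adjoint divisor of a $\Q$-factorial g-klt pair, and let $A\subset\cA$ be an abelian subvariety. Suppose that a very general point lies on a subvariety $F$ with $\alpha|_F\equiv0$ and $A\subset A_F$. Then $\alpha$ has an $A$-polarization.

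\smallskip
We argue by induction on $\dim X$. We may take $F$ to be a very general fiber of the nef reduction. If $M_X|_F\equiv0$, then $(K_X+\Delta)|_F\equiv0$ and Lemma \ref{lem:cy} applies.

Otherwise $M_X|_F$ is a nonzero pseudo-effective class. Since $K_X+\Delta+m\alpha$ restricts to $-M_X|_F$, it is not pseudo-effective for any $m$. Take $m$ large and divisible, and run its MMP, with $m\alpha$ as nef part. By (P3), every step is $\alpha$-trivial, and we reach a Mori fiber space $\psi\colon Y\to T$ with $\alpha_Y\sim_\Q\psi^*\alpha_T$. As $\Delta_Y$ is $\psi$-nef, $-K_Y$ is $\psi$-ample.

The pair $(Y,\Delta_Y+M)$ is crepant to the original one, so it is g-klt. By (P4), $\alpha_T$ is the nef adjoint divisor of a g-klt pair. The images of the subvarieties $F$ show that $T$ satisfies the hypothesis of the Claim. We conclude by induction, Lemma \ref{lem:mori} and Lemma \ref{lem:bir}(ii).

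\medskip
\textbf{Step 2.} \emph{Let $X$ be smooth, let $\alpha$ be pseudo-effective, and suppose that $K_X$ is not. Put $\Gamma=\Delta+M_X$ and}
$$\tau=\min\{t\geq0\mid K_X+t\Gamma\text{ is pseudo-effective}\}\in(0,1].$$
\emph{Then $\tau$ is rational. Moreover, there is a $\Q$-factorial g-klt pair on a variety $T$ of smaller dimension, with the same MRC base as $X$ and with pseudo-effective adjoint divisor $\alpha_T$, such that $K_X+\tau\Gamma$ is polarizable if $\alpha_T$ is.}

\smallskip
We begin with the usual ACC argument for pseudo-effective thresholds, as in \cite{DHP,BZ}. Choose rational numbers $t_i$ increasing to $\tau$. The $(K_X+t_i\Gamma)$-MMP ends with a Mori fiber space $X_i\to Z_i$. Since $K_{X_i}+\tau\Gamma_i$ is pseudo-effective, $\Gamma_i$ is ample over $Z_i$. So $K_{X_i}+s_i\Gamma_i\equiv_{Z_i}0$ for a rational $s_i\in(t_i,\tau]$.

By the first part of (P5), $(X_i,\tau\Delta_i+\tau M)$ is generalized log canonical for large $i$. By the second part, applied to general fibers, the $s_i$ take finitely many values. Hence $s_i=\tau$ for large $i$. Fix such an $i$ and write $X'\to Z$ for $X_i\to Z_i$.

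To lighten notation, replace $(\Delta,M)$ by $(\tau\Delta,\tau M)$, and pass to a resolution that dominates $X'$. We now have a birational morphism $q\colon X\to X'$, and
$$\alpha=q^*\alpha'+R,$$
where $\alpha$ is pseudo-effective, $R$ is $q$-exceptional, $\alpha'\equiv_Z0$, and $-K_{X'}$ is ample over $Z$. On a very general fiber $X_z$, the divisor $R|_{X_z}$ is pseudo-effective and exceptional. By (P6) it is effective.

Let $P$ be the sum of the $q$-exceptional prime divisors that dominate $Z$. Choose a rational $\varepsilon>0$ with $(X,\Delta+\varepsilon P+M)$ g-klt. We run three MMPs, all covered by (P3).

First, run the $(\alpha+\varepsilon P)$-MMP over $X'$. On the resulting model the transform of $R+\varepsilon P$ is exceptional and nef over $X'$, hence $\le0$. So $P$ has been contracted, and the model is small over $X'$ above the generic point of $Z$. Consequently $-K$ and $\Delta+M$ are big over $Z$ on this model.

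Second, run the $\alpha$-MMP over $Z$. It ends with $\alpha$ semi-ample over $Z$. As $\alpha$ is numerically trivial on the general fiber, it is now pulled back from a variety $Z'$ that maps birationally to $Z$.

Third, run the $K$-MMP over $Z'$. It is $\alpha$-trivial. Since $-K$ is big over $Z'$, it ends with a Mori fiber space $\psi\colon Y\to T$ over $Z'$.

The pair $(Y,\Delta_Y+M)$ is g-klt and $\alpha_Y\sim_\Q\psi^*\alpha_T$. By (P4), $\alpha_T$ is the adjoint divisor of a g-klt pair, and it is pseudo-effective. The general fiber of $\psi$ is rationally connected, so $T$ and $X$ have the same MRC base.

Let $\pi\colon X\dashrightarrow Y$ be the composite birational contraction. We have $\pi_*\alpha=\alpha_Y$, and
$$E=\alpha+\varepsilon P-\pi^*\alpha_Y$$
is effective. The divisor $\pi^*\alpha_Y$ is numerically trivial on $X_z$, so $E|_{X_z}\equiv(R+\varepsilon P)|_{X_z}$. By (P6) these two divisors are equal. Thus $E\geq\varepsilon P$, which means that $\pi^*\alpha_Y\le\alpha$. Lemma \ref{lem:bir}(i) and Lemma \ref{lem:mori} give $\cN(\alpha)=\cN(\alpha_Y)=\cN(\alpha_T)$. By Lemma \ref{lem:mori} and Lemma \ref{lem:bir}(ii), an $A$-polarization of $\alpha_T$ yields one of $\alpha$. This completes Step 2.

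\medskip
\textbf{Step 3.} \emph{Under \textup{(GM)}, every pseudo-effective adjoint divisor of a $\Q$-factorial g-klt pair is polarizable.}

\smallskip
We use induction on $\dim X$. Passing to a resolution, we may assume that $X$ is smooth. If $K_X$ is not pseudo-effective, then $K_X+\tau\Gamma$ is polarizable by Step 2 and induction. Since $K_X+\tau\Gamma\preceq\alpha$, Corollary \ref{cor:transfer} shows that $\alpha$ is polarizable.

If $K_X$ is pseudo-effective, then $X$ is its own MRC base, so it has a good minimal model $X^{\min}$. Let $f\colon X^{\min}\to S$ be the Iitaka fibration, with general fiber $F$, and put $A=A_F$. By Lemma \ref{lem:cy}, $K_{X^{\min}}$ has an $A$-polarization. In particular $\cN(K_{X^{\min}})\subset A^\perp$.

The map $X^{\min}\to\cA/A$ contracts $F$. So $a^*\Theta_A$ is $\Q$-linearly equivalent to an effective divisor that does not dominate $S$. This gives $a^*\Theta_A\preceq K_{X^{\min}}$, and hence $K_{X^{\min}}$ is polarizable. So is $K_X$, by Lemma \ref{lem:bir}(iii). Finally $K_X\preceq\alpha$, and Corollary \ref{cor:transfer} applies again.

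\medskip
\textbf{Step 4.} \emph{Case \textup{(b)}.}

By Step 3, $\cN(\alpha)=A^\perp$ for some $A$, and $\alpha$ has an $A$-polarization. Suppose that $A\to B$ is not surjective. Then some nonzero nef class $D$ on $B$ is trivial on the image of $A$, so $h^*D\preceq\alpha$.

Put $n=\dim X$, $b=\dim B$ and $\nu=\nu(\alpha)\le n-b$. Let $H$ and $\Theta$ be ample on $X$ and $B$, and set
$$\gamma=\alpha^\nu\cdot(h^*\Theta)^{b-1}\cdot H^{n-\nu-b}.$$
This class is nonnegative on pseudo-effective divisors, and $\alpha\cdot\gamma=0$. On the other hand,
$$h^*D\cdot\gamma=(D\cdot\Theta^{b-1})\,(\alpha^\nu\cdot H^{n-\nu-b}\cdot Z)>0,$$
because $\nu(\alpha|_Z)=\nu$. This is a contradiction.

\medskip
\textbf{Step 5.} \emph{The converse.}

We may assume $b=\dim B>0$. Translations of the universal cover of $B$ descend to automorphisms of $(X,\Delta)$. So $\Aut^0(X,\Delta)$ is transitive on $B$. As in Corollary \ref{cor:nef}, choose an anti-affine subgroup $G$ such that $A=A_G\to B$ is an isogeny.

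We claim that an invariant $h$-ample $\Q$-divisor $N$ is nef, with $\nu(N)=d:=\dim Z$. For divisible $k$, the sheaf $h_*\cO_X(kN)$ is homogeneous, hence nef, and its pullback generates $\cO_X(kN)$. So $N$ is nef. Homogeneity also gives
$$\chi(X,kN+jh^*\Theta)=\operatorname{rank}\bigl(h_*\cO_X(kN)\bigr)\,\chi(B,j\Theta).$$
Comparing terms of top degree in $(k,j)$, we get $N^{d+i}\cdot(h^*\Theta)^{b-i}=0$ for $i\geq1$. Hence $N^{d+1}\cdot(N+h^*\Theta)^{b-1}=0$. As $N+h^*\Theta$ is ample, the claim follows.

Let $H$ be ample, and take a rational $D$ with $H-a^*D$ invariant (Lemma \ref{lem:linear}). The divisor $\Theta_A$ is ample over $B$, so $L=H-a^*D+ca^*\Theta_A$ is invariant and $h$-ample for large $c$. The divisor $K_X+\Delta$ is invariant too. For large $m$, the claim applies to both $M=mL-K_X-\Delta$ and $\alpha=mL$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:forms}]
Assume (ii), with base $B$ and fiber $Z$. Take $M$ from Step 5, so that $\alpha|_Z$ is ample and $\nu(\alpha)=\dim Z$. The product of $c_1(\alpha)^{\dim Z}$ with the pullback of a volume form of $B$ is nonzero. So the pullbacks of any $g$ independent $1$-forms on $B$ satisfy (i).

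Assume (i), and put $\nu=\nu(\alpha)<n=\dim X$. By Step 3 and Corollary \ref{cor:nef}, we have $\cN(\alpha)=A^\perp$ with $A=A_G$ for an anti-affine group $G\subset\Aut^0(X)$. Let $\omega\neq0$ lie in the span of the $\omega_i$, and regard it as a form on $\cA$. By (i), the class $c_1(\alpha)^\nu\wedge\omega\wedge\bar\omega$ is nonzero.

Suppose that $\omega|_A=0$. Then the form $i\omega\wedge\bar\omega$ is bounded by a multiple of $\Theta_A$, and $a^*\Theta_A\preceq\alpha$. So for $H$ ample and some $c>0$,
$$0\le\int_Xc_1(\alpha)^\nu\wedge i\omega\wedge\bar\omega\wedge c_1(H)^{n-\nu-1}\le c\,\alpha^{\nu+1}\cdot H^{n-\nu-1}=0.$$
The classes $c_1(\alpha+\varepsilon H)^\nu\wedge i\omega\wedge\bar\omega$ are thus represented by positive forms whose masses tend to $0$ with $\varepsilon$. Their limit is zero, a contradiction.

Hence the $\omega_i$ are independent on $\Lie A$. So $\dim A\geq g$, and there are $v_j\in\Lie G$ with $\omega_i(v_j)=\delta_{ij}$. In particular the $\omega_i$ are independent at every point. Lemma \ref{lem:constant}, applied to a quotient $\cA\to B$ with $A\to B$ an isogeny, gives (ii).
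\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:birational}]
Step 3 above did not assume that $\alpha$ is nef. It gives an $A$ with $\cN(\alpha)=A^\perp$, which is (1). It also gives an $A$-polarization of $\alpha$, and then (2) follows from Theorem \ref{thm:action}.
\end{proof}

\begin{thebibliography}{BCHM10}

\bibitem[Amb05]{Amb} F. Ambro, \emph{The moduli b-divisor of an lc-trivial fibration}, Compos. Math. 141 (2005).

\bibitem[BCE+02]{BCE} T. Bauer, F. Campana, T. Eckl, S. Kebekus, T. Peternell, S. Rams, T. Szemberg and L. Wotzlaw, \emph{A reduction map for nef line bundles}, in: Complex Geometry (G\"ottingen, 2000), Springer, 2002.

\bibitem[BCHM10]{BCHM} C. Birkar, P. Cascini, C. Hacon and J. McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010).

\bibitem[BFPT24]{BFPT} F. Bernasconi, S. Filipazzi, Zs. Patakfalvi and N. Tsakanikas, \emph{A strong counterexample to the log canonical Beauville--Bogomolov decomposition}, arXiv:2407.17260.

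\bibitem[Bri17]{Bri} M. Brion, \emph{Some structure theorems for algebraic groups}, Proc. Sympos. Pure Math. 94, Amer. Math. Soc., 2017.

\bibitem[BZ16]{BZ} C. Birkar and D.-Q. Zhang, \emph{Effectivity of Iitaka fibrations and pluricanonical systems of polarized pairs}, Publ. Math. IH\'ES 123 (2016).

\bibitem[Cao19]{Cao} J. Cao, \emph{Albanese maps of projective manifolds with nef anticanonical bundles}, Ann. Sci. \'Ec. Norm. Sup\'er. 52 (2019).

\bibitem[Chu24]{Chu} B. Church, \emph{Nowhere vanishing $1$-forms on varieties admitting a good minimal model}, arXiv:2410.22753.

\bibitem[DHP13]{DHP} J.-P. Demailly, C. Hacon and M. P\u{a}un, \emph{Extension theorems, non-vanishing and the existence of good minimal models}, Acta Math. 210 (2013).

\bibitem[Fil20]{Fil} S. Filipazzi, \emph{On a generalized canonical bundle formula and generalized adjunction}, Ann. Sc. Norm. Super. Pisa Cl. Sci. 21 (2020).

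\bibitem[Fuj13]{Fuj} O. Fujino, \emph{On maximal Albanese dimensional varieties}, Proc. Japan Acad. Ser. A 89 (2013).

\bibitem[Hac04]{Hac} C. Hacon, \emph{A derived category approach to generic vanishing}, J. Reine Angew. Math. 575 (2004).

\bibitem[HWZ24]{HWZ} F. Hao, Z. Wang and L. Zhang, \emph{Good minimal models with nowhere vanishing holomorphic $1$-forms}, arXiv:2412.12582.

\bibitem[JP20]{JP} Z. Jiang and G. Pareschi, \emph{Cohomological rank functions on abelian varieties}, Ann. Sci. \'Ec. Norm. Sup\'er. 53 (2020).

\bibitem[Kaw85]{Kaw} Y. Kawamata, \emph{Minimal models and the Kodaira dimension of algebraic fiber spaces}, J. Reine Angew. Math. 363 (1985).

\bibitem[KL09]{KL} J. Koll\'ar and M. Larsen, \emph{Quotients of Calabi--Yau varieties}, in: Algebra, Arithmetic, and Geometry II, Progr. Math. 270, Birkh\"auser, 2009.

\bibitem[KM98]{KM} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

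\bibitem[LX26]{LX} Z. Li and J. Xu, \emph{Automorphism groups and homogeneous fibrations on projective varieties with nef anticanonical divisors}, arXiv:2609.09976.

\bibitem[Muk81]{Muk} S. Mukai, \emph{Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves}, Nagoya Math. J. 81 (1981).

\bibitem[MW21]{MW} S. Matsumura and J. Wang, \emph{Structure theorem for projective klt pairs with nef anti-canonical divisor}, arXiv:2105.14308.

\bibitem[Nak04]{Nak} N. Nakayama, \emph{Zariski-decomposition and abundance}, MSJ Memoirs 14, 2004.

\bibitem[OAI26a]{OAIa} OpenAI, \emph{Log abundance in characteristic zero}, preprint, September 2026, github.com/openai/math.

\bibitem[OAI26b]{OAIb} OpenAI, \emph{Minimal models and Mori fibre spaces for generalized log canonical $\Q$-pairs}, preprint, September 2026, github.com/openai/math.

\bibitem[OAI26c]{OAIc} OpenAI, \emph{Numerical semiampleness of nef adjoint divisors}, preprint, October 2026, github.com/openai/math.

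\bibitem[Pie26]{Pie} S. Pietig, \emph{Holomorphic 1-forms without zeros on K\"ahler manifolds}, arXiv:2610.40097.

\bibitem[PS14]{PS} M. Popa and C. Schnell, \emph{Kodaira dimension and zeros of holomorphic one-forms}, Ann. of Math. 179 (2014).

\bibitem[PZ19]{PZ} Zs. Patakfalvi and M. Zdanowicz, \emph{On the Beauville--Bogomolov decomposition in characteristic $p\geq0$}, arXiv:1912.12742.

\bibitem[Sim92]{Sim} C. Simpson, \emph{Higgs bundles and local systems}, Publ. Math. IH\'ES 75 (1992).

\bibitem[Wan20]{Wan} J. Wang, \emph{Structure of projective varieties with nef anticanonical divisor: the case of log terminal singularities}, arXiv:2005.05782.

\bibitem[Xu20]{Xu} J. Xu, \emph{Homogeneous fibrations on log Calabi--Yau varieties}, Manuscripta Math. 162 (2020).

\end{thebibliography}

\end{document}
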